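\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{mainthm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Res}{Res}

\title{Smoothability of stable maps with smooth ghost components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a stable map with smooth ghost components to be a limit of maps from smooth curves, after re-embedding the target. For a ghost of any genus attached at general points, the condition is a linear dependence among the leading Taylor coefficients at the nodes. The same condition decides the problem for every smooth ghost over an ordinary multiple point in a surface. A finer criterion settles all smooth ghosts of genus three, and also ghosts of general moduli with arbitrary nodes when the target is a surface. Along the way we obtain an obstruction involving derivatives of all orders that applies to arbitrary nodal ghosts.
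\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A stable map of positive genus need not be a limit of maps from smooth curves, even if the target is a projective space and the degree is large. Deciding which stable maps are such limits is the \emph{smoothability problem}. It is understood in genus one and two. In higher genus, Rezaee and Swaminathan have found a sufficient condition \cite{RS1} and a necessary condition \cite{RS2}, and the two do not agree.

In this article we close this gap, in every genus, for smooth contracted components attached at general points. We also close it in several situations where the nodes are arbitrary. We work over $\CC$.

\subsection*{Ghosts attached at general points}
Let $f\colon C\to X$ be a non-constant stable map to a smooth projective variety of dimension $N$. It is \emph{eventually smoothable} if, for some embedding $X\subset\PP^{N'}$, it is a limit of stable maps to $\PP^{N'}$ with smooth domain. The problem posed at the start of \cite{RS1} is to find necessary and sufficient conditions for this.

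A \emph{ghost} of $f$ is a maximal connected union of components of $C$ on which $f$ is constant. The problem is local: $f$ is eventually smoothable if and only if it is \emph{smoothable at} each ghost, in the sense of Section~\ref{sec:local}. So we fix a ghost $Z$ of arithmetic genus $h$, with image $q\in X$. Let $p_1,\dots,p_n$ be the nodes at which $Z$ meets the rest of $C$. Choose a coordinate $y_i$ on $Z$ at $p_i$ and a coordinate $x_i$ on the other branch. On that branch
\[
f = v_i\,x_i^{\mu_i}+\text{higher order terms},\qquad 0\neq v_i\in T_qX .
\]
Suppose that $Z$ is smooth. Put $M=\sum_i(\mu_i-1)p_i$ and define linear forms
\[
\delta_i\colon H^0(Z,K_Z-M)\to\CC,\qquad \delta_i(\omega)=\Res_{p_i}(y_i^{-\mu_i}\omega).
\]
A divisor $D$ is \emph{special} if $H^1(Z,\cO(D))\neq0$. We say that the nodes are \emph{in general position} if every special effective divisor supported on them has $h^0=1$. This holds for general points on any smooth curve.

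\begin{mainthm}\label{thm:general}
Let $Z$ be a smooth ghost whose nodes are in general position. Then $f$ is smoothable at $Z$ if and only if the $n$ tensors
\begin{equation}\label{eq:tensors}
v_i\otimes\delta_i\ \in\ T_qX\otimes H^0(Z,K_Z-M)^\vee
\end{equation}
are linearly dependent.
\end{mainthm}

In particular, $f$ is smoothable at $Z$ whenever $\deg M\geq h$. If $\deg M<h$ and the $v_i$ are general, it is smoothable if and only if $n>N(h-\deg M)$.

\subsection*{Ordinary multiple points}
If all $\mu_i=1$, then the dependence of the tensors \eqref{eq:tensors} is the necessary condition of \cite{RS2}. For branches with independent tangent directions it is also sufficient, wherever the nodes lie on $Z$.

\begin{mainthm}\label{thm:ordinary}
Let $Z$ be a smooth ghost. Assume that all $\mu_i=1$ and that any set of at most $N$ of the vectors $v_i$ is linearly independent. Assume moreover that $X$ is a surface, or that $Z$ satisfies the Petri condition. Then $f$ is smoothable at $Z$ if and only if the tensors \eqref{eq:tensors} are linearly dependent.
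\end{mainthm}

The Petri condition says that $H^0(L)\otimes H^0(K_Z-L)\to H^0(K_Z)$ is injective for every line bundle $L$. It holds for a general curve \cite{Gie}. For surfaces the theorem puts no restriction on $Z$, and for $h\geq1$ its condition has a geometric meaning. There must be a subset $I$ of the nodes and a birational morphism from $Z$ onto a plane curve of degree $|I|$ that sends each $p_i$, $i\in I$, to the point $[v_i]$ of the line at infinity $\PP(T_qX)$.

\subsection*{Special ghosts}
In general the leading coefficients do not determine the answer. Let $Z$ be any ghost and choose coordinates $u_1,\dots,u_N$ on $X$ centered at $q$. Write $f_k=u_k\circ f$, and let $f_k=\sum_{j\geq1}a_{kij}x_i^j$ be its expansion on the $i$-th branch.

A \emph{polar datum} for $f$ at $Z$ consists of a choice of the coordinates $x_i,y_i,u_k$, positive integers $\tau_1,\dots,\tau_n$ and $w_1,\dots,w_N$, and functions $G_1,\dots,G_N$ on $Z$ that are regular away from the $p_i$. We require that their polar parts $\sum_{j\geq1}g_{kij}y_i^{-j}$ satisfy
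\begin{equation}\label{eq:match}
\begin{cases}
a_{kij}=0 & \text{if } j\tau_i<w_k,\\
a_{kij}=g_{kij} & \text{if } j\tau_i=w_k,\\
g_{kij}=0 & \text{if } j\tau_i>w_k.
\end{cases}
\end{equation}
Only the ratios of the $\tau_i$ and $w_k$ matter, so rational values may be used as well. We have $G_k\in H^0(Z,\cO(D_k))$ for the nested divisors
\[
D_k=\sum_i d_{ki}\,p_i,\qquad d_{ki}=\lfloor w_k/\tau_i\rfloor .
\]
The index $k$ is \emph{special} if $D_k$ is special. The datum is \emph{non-degenerate} if the $G_k$ with special $k$ are linearly independent modulo constants.

\begin{mainthm}\label{thm:polar}
If $f$ is smoothable at a ghost $Z$, smooth or not, then it has a non-degenerate polar datum at $Z$. The converse holds if $Z$ is smooth and one of the following conditions is satisfied:
\begin{enumerate}[(i)]
\item the nodes are in general position;
\item $h\leq2$, or $h=3$ and $Z$ is not hyperelliptic;
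\item $X$ is a surface and $Z$ is a general curve of genus $h$.
\end{enumerate}
In cases (ii) and (iii) the nodes are arbitrary.
\end{mainthm}

The converse fails for hyperelliptic curves of genus three, but only by one equation. In genus three, call a non-degenerate datum \emph{exceptional} if, after renumbering, its special indices are $1$ and $2$, with $\deg D_1=2$ and $D_2=2D_1$. Such a datum has a \emph{defect} $\Theta\in\CC$, an explicit linear expression in the $a_{kij}$ given in \eqref{eq:defect}.

\begin{mainthm}\label{thm:three}
Let $Z$ be a smooth ghost of genus three. Then $f$ is smoothable at $Z$ if and only if it has a non-degenerate polar datum that either is not exceptional or has defect zero.
\end{mainthm}

These results do not solve the problem of \cite{RS1} for all stable maps. For singular ghosts we prove only necessity. For smooth ghosts of genus at least four outside the cases above, we have the necessary condition of Theorem~\ref{thm:polar} and the sufficient condition of Proposition~\ref{prop:lift}.

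\subsection*{Earlier work on the smoothability problem}
Genus one was treated by Vakil \cite{Vak} and Zinger \cite{Zin}; see also \cite{VZ,RSW}. Genus two was treated by Niu \cite{Niu}, Hu--Li--Niu \cite{HLN} and Battistella--Carocci \cite{BC}. These works allow nodal ghosts, and our results for $h\leq 2$ are not new. First-order obstructions in arbitrary genus are due to Doan--Walpuski \cite{DW}, Ekholm--Shende \cite{ES} and Rezaee--Swaminathan \cite{RS2}. The latter extract a rational function on the ghost from the first term of a smoothing. Our Proposition~\ref{prop:necessary} refines this idea by following each coordinate function to its own order of vanishing.

The \emph{model ghosts} of \cite{RS1} build on work of Pinkham \cite{Pin}. They come from smoothings in which the pointed curve $Z$ stays constant, and they essentially give the sufficiency in Theorem~\ref{thm:general}. For the other theorems we let the pointed curve move in order to absorb the higher Taylor coefficients of $f$. Plane curves marked by a line section appear as stable tails of ordinary multiple points in work of Hassett \cite{Has}.

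Our residue equations are an analytic version of the local equations of Hu--Li \cite{HL}. Rescaling on a component and reversing the process by plumbing is familiar from the theory of twisted differentials \cite{BCGGM}. The dimension estimate in Section~\ref{sec:surfaces} uses the normal sheaf argument of Arbarello--Cornalba \cite{AC}.

\section{Local smoothings}\label{sec:local}

\subsection{Plumbing}
Let $\cZ\to\Delta$ be a proper holomorphic family of nodal curves over a disc with coordinate $t$. Assume that the central fiber is $Z$ and that the other fibers are smooth. Extend the $p_i$ to sections, and the $y_i$ to fiberwise coordinates vanishing along them. Fix positive integers $\tau_i$ and small radii $r'<r$ and $\rho$. Remove the discs $|y_i|\leq r'$ from $\cZ$ and glue in
\[
V_i=\{x_iy_i=t^{\tau_i},\ |x_i|<\rho,\ |y_i|<r\}
\]
along the annuli $r'<|y_i|<r$. After shrinking $\Delta$ we obtain a normal surface $U\to\Delta$. The coordinates $x_i$ identify its central fiber with a neighborhood of $Z$ in $C$. We regard $U$ as a germ along $Z$. Every holomorphic function on $V_i$ has a unique expansion
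\begin{equation}\label{eq:expansion}
F=\sum_{j\geq1}a_j(t)\,x_i^j+\sum_{j\geq0}b_j(t)\,y_i^j .
\end{equation}

\begin{Defi}
A \emph{local smoothing} of $f$ at $Z$ is a surface $U$ as above, together with holomorphic functions $F_1,\dots,F_N$ on $U$ that restrict to $f_1,\dots,f_N$ on the central fiber. If one exists, $f$ is \emph{smoothable at $Z$}.
\end{Defi}

This property does not depend on the coordinates $u_k$.

\subsection{The local criterion}
The following is an analytic form of \cite[Theorem~A]{RS1} and its converse. We include the proof.

\begin{Lemma}\label{le:local}
The map $f$ is eventually smoothable if and only if it is smoothable at each ghost.
\end{Lemma}

\begin{proof}
Take a smoothing in $\PP^{N'}$ over a disc. Near $p_i$ its total space has an equation $x_iy_i=t^{\tau_i}$. Cutting along circles $|y_i|=\mathrm{const}$ and filling in discs produces $\cZ$. Extend the $u_k$ to a neighborhood of $q$ in $\PP^{N'}$ and pull them back to obtain the $F_k$.

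Conversely, take a local smoothing at each ghost. Smooth all nodes that lie on no ghost by plumbing, and glue. We obtain a proper family $\cC\to\Delta$ with central fiber $C$, smooth general fiber and normal total space. Each ghost is a connected proper subcurve of a fiber, hence negative definite. By Grauert's criterion \cite{Gra} the ghosts can be contracted by a map $\varphi\colon\cC\to\cC'$ to a normal surface over $\Delta$.

The central fiber $C'$ of $\cC'$ is reduced, and the functions $F_k$ descend to $\cC'$. Hence $f$ factors through a finite morphism $f'\colon C'\to X$. Fix a projective embedding of $X$ and put $L=f'^*\cO(1)$. This bundle is ample, so $H^1(C',L^m)=0$ for some $m\geq 1$.

Represent $L$ by a divisor on the smooth locus of $C'$ and extend its points to sections. This extends $L$ to $\cC'$. By cohomology and base change, all sections of $L^m$ extend too. Therefore the composition of $f'$ with the $m$-th Veronese embedding extends to $\cC'$, after shrinking $\Delta$. Composing with $\varphi$ gives a smoothing.
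\end{proof}

\section{From smoothings to polar data}

In this section $Z$ may be singular. Put $Z^\circ=Z\setminus\{p_1,\dots,p_n\}$.

\begin{Prop}\label{prop:necessary}
If $f$ is smoothable at $Z$, then it has a polar datum in which all of $G_1,\dots,G_N$ are linearly independent modulo constants. If $Z$ is smooth, the datum and a local smoothing can be chosen, with the same $x_i,y_i,u_k,\tau_i$, so that $t^{-w_k}F_k$ restricts to $G_k$ on $Z^\circ$ for every special $k$.
\end{Prop}

\begin{proof}
Let $R=\CC\{t\}$. Choose a section of $U\to\Delta$ through a smooth point $o\in Z^\circ$. Subtracting elements of $tR$ from the $F_k$, we may assume that they vanish along this section. Let $\Lambda$ be the $R$-module of those $R[1/t]$-linear combinations of the $F_k$ that are holomorphic along $Z^\circ$.

We claim that $\Lambda$ is finitely generated. Let $H_1,\dots,H_m$ be a basis of $\Lambda[1/t]$, and take a product chart $(z,t)$ near $o$. There are points $z_1,\dots,z_m$ with $\det(H_a(z_b,t))\not\equiv0$. This follows by induction on $m$: otherwise expansion along the last column gives a linear relation among the $H_a$. Evaluation at these points embeds $\Lambda$ into $R^m$, which proves the claim.

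Apply the elementary divisor theorem to the map $R^N\to\Lambda$ given by the $F_k$. After acting on the $F_k$ by a matrix in $\mathrm{GL}_N(R)$, and on the $u_k$ by its value at $t=0$, we have
\[
F_k=t^{w_k}\widetilde G_k\quad(k\leq m),\qquad F_k=0\quad(k>m),
\]
where $\widetilde G_1,\dots,\widetilde G_m$ is a basis of $\Lambda$. Here $w_k\geq1$, since $F_k$ vanishes on $Z$.

For $k\leq m$ put $G_k=\widetilde G_k|_{Z^\circ}$. The central fiber is reduced, so an element of $\Lambda$ that vanishes on $Z^\circ$ lies in $t\Lambda$. Hence the $G_k$ are linearly independent. They all vanish at $o$, so they are independent modulo constants.

Expand $F_k$ on $V_i$ as in \eqref{eq:expansion}, with coefficients $a_{kij}(t)$. Then $a_{kij}(0)=a_{kij}$. On the gluing annulus, the coefficient of $y_i^{-j}$ in $\widetilde G_k$ is
\[
t^{j\tau_i-w_k}\,a_{kij}(t).
\]
It is holomorphic in $t$, and its value at $t=0$ is $g_{kij}$. This gives all three conditions in \eqref{eq:match}.

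For $k>m$ we have $f_k=0$. Choose any functions $G_k$, regular on $Z^\circ$ and meromorphic at the $p_i$, that keep the collection independent modulo constants. Then choose $w_k$ so large that $g_{kij}=0$ for $j\tau_i\geq w_k$. If $Z$ is smooth, take $w_k$ large enough that $k$ is not special.
\end{proof}

\begin{Lemma}\label{le:leading}
If $f$ is smoothable at $Z$, then there is a non-constant regular map $G\colon Z^\circ\to T_qX$ with
\[
G=c_i\,v_i\,y_i^{-\mu_i}+O(y_i^{-\mu_i+1})\quad\text{at } p_i
\]
for some constants $c_i\in\CC$.
\end{Lemma}

\begin{proof}
Take the datum of Proposition~\ref{prop:necessary} and put $w=\min_k w_k$. Let the $k$-th component of $G$ be $G_k$ if $w_k=w$, and zero otherwise. Since $v_i\neq0$, condition \eqref{eq:match} gives $\mu_i\tau_i\geq w$. If the inequality is strict, then $G$ has a pole of order less than $\mu_i$, and $c_i=0$. If equality holds, then \eqref{eq:match} shows that the coefficient of $y_i^{-\mu_i}$ is $v_i$.
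\end{proof}

\section{The residue equations}

From now on $Z$ is smooth. We fix a polar datum, possibly degenerate, and let $J$ be its set of special indices.

\subsection{The deformation space of a polar datum}
Let $B$ be the base of the universal deformation $(Z_b)_{b\in B}$ of the stable pointed curve $(Z,p_1,\dots,p_n)$. It is a smooth germ of dimension $3h-3+n$. Extend the $y_i$ to fiberwise coordinates vanishing along the marked sections. Choose a holomorphic frame $\omega(b)=(\omega_1(b),\dots,\omega_h(b))$ of the Hodge bundle.

Let $\Pi=(\Pi_i)$ be a tuple of series in negative powers of $y_i$, convergent for $|y_i|>r'$. For a holomorphic differential $\eta$ put
\[
\langle\Pi,\eta\rangle=\sum_i\frac1{2\pi\sqrt{-1}}\oint\Pi_i\,\eta ,
\]
where we integrate around the $i$-th annulus. By Serre duality, $\langle\Pi,\omega(b)\rangle=0$ if and only if there is a holomorphic function on $Z_b\setminus\bigcup_i\{|y_i|\leq r'\}$ whose Laurent series have negative parts $\Pi_i$. In a family over a small disc this function can be chosen holomorphically in the parameter. Indeed, $\Pi$ defines a section of the locally free sheaf $R^1\pi_*\cO$ that vanishes in every fiber.

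Let $P_k$ be the vector space of polar parts bounded by $D_k$. For $z=(b,(\pi_k)_{k\in J})$ define
\[
\Psi\colon B\times\prod_{k\in J}P_k\longrightarrow(\CC^h)^J,\qquad \Psi_k(z)=\langle\pi_k,\omega(b)\rangle .
\]
The polar parts of the $G_k$ give a point $z_0$ of the analytic space $S=\Psi^{-1}(0)$. Every component of $S$ has dimension at least
\[
e=3h-3+n+\sum_{k\in J}(\deg D_k-h).
\]

\begin{Defi}
The polar datum is \emph{proper} if $\dim_{z_0}S=e$.
\end{Defi}

A datum without special indices is proper.

\subsection{Lifting proper data}
The Taylor coefficients of $f$ that do not occur in \eqref{eq:match} enter through the series
\[
\Phi_k(t)=\Bigl(\sum_{j>d_{ki}}a_{kij}\,t^{j\tau_i-w_k}\,y_i^{-j}\Bigr)_{i}.
\]
They converge for small $t$ and vanish at $t=0$. The \emph{residue equations} are
\begin{equation}\label{eq:residue}
\Psi_k(z)+\langle\Phi_k(t),\omega(b)\rangle=0\qquad(k\in J).
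\end{equation}

\begin{Lemma}\label{le:arc}
Suppose that \eqref{eq:residue} holds along a holomorphic arc $(z(s),t(s))$ through $(z_0,0)$ with $t(s)\not\equiv0$. Then $f$ is smoothable at $Z$. The same is true if one of the coefficients $a_{kij}$ in $\Phi_k$ is replaced by a holomorphic function of $s$ with value $a_{kij}$ at $s=0$.
\end{Lemma}

\begin{proof}
After reparametrizing, $t$ is a power of $s$. Multiplying all $\tau_i$ and $w_k$ by its exponent, we may assume $t=s$.

If $k\notin J$, the map $P_k\to\CC^h$ given by $\pi\mapsto\langle\pi,\omega(0)\rangle$ is surjective, because $H^1(Z,\cO(D_k))=0$. So we can solve the $k$-th equation as well, by some $\pi_k(t)$ whose value at $0$ is the polar part of $G_k$.

For every $k$ we thus obtain a function $\widetilde G_k$ on the family $(Z_{b(t)})$, defined outside the discs, with negative parts $\pi_k(t)+\Phi_k(t)$. Let $U$ be the plumbing of this family and put $F_k=t^{w_k}\widetilde G_k$. Write $\pi_{kij}(t)$ for the coefficients of $\pi_k(t)$. On the $i$-th annulus we have $y_i^{-j}=t^{-j\tau_i}x_i^j$, and so
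\[
F_k=\sum_{j\leq d_{ki}}t^{w_k-j\tau_i}\pi_{kij}(t)\,x_i^j+\sum_{j>d_{ki}}a_{kij}\,x_i^j+t^{w_k}\cdot(\text{a power series in }y_i,t).
\]
This extends holomorphically to $V_i$. At $t=0$ it vanishes on $Z$, and by \eqref{eq:match} it equals $f_k$ on the other branch. A coefficient depending on $s$ does not affect this computation.
\end{proof}

\begin{Prop}\label{prop:lift}
If $f$ has a proper polar datum at $Z$, then $f$ is smoothable at $Z$.
\end{Prop}

\begin{proof}
Counting equations, the solution set of \eqref{eq:residue} has dimension at least $e+1$ at $(z_0,0)$. Its intersection with $t=0$ is $S$, which has dimension $e$. Hence it contains an arc through $(z_0,0)$ on which $t\not\equiv0$, and Lemma~\ref{le:arc} applies.
\end{proof}

\subsection{The tangent space}
A \emph{relation} of the datum is a tuple $(\eta_k)_{k\in J}$ with
\[
\eta_k\in H^0(Z,K_Z-D_k)\qquad\text{and}\qquad\sum_{k\in J}\eta_k\,dG_k=0 .
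\]

\begin{Lemma}\label{le:relations}
The space of relations is the annihilator of the image of $d\Psi$ at $z_0$. In particular, a datum without non-zero relations is proper. This applies to every non-degenerate datum with $|J|\leq1$.
\end{Lemma}

\begin{proof}
A linear form on $(\CC^h)^J$ is a tuple $(\eta_k)$ of holomorphic differentials on $Z$. Extend them to $\eta_k(b)$ by means of the frame. The composition of this form with $\Psi$ is $\psi=\sum_k\langle\pi_k,\eta_k(b)\rangle$. Its differential vanishes on $P_k$ if and only if $\eta_k$ vanishes on $D_k$. Assume this holds for all $k\in J$.

A tangent vector to $B$ is a first-order deformation, which we trivialize over the affine curve $Z^\circ$. In this trivialization the extended coordinate is $y_i+\varepsilon\xi_i(y_i)$, for a vector field $\xi_i$ on the punctured disc. Up to sign, the $\xi_i$ represent the Kodaira--Spencer class in $H^1(Z,T_Z(-\sum p_i))$.

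In computing $\psi$ we may replace $\pi_k$ by the full Laurent series of $G_k$, evaluated at the extended coordinate, since the difference is holomorphic on the discs. This series is $G_k+\varepsilon\xi_i(G_k)$. The first summand contributes zero by the residue theorem. Hence the derivative of $\psi$ is
\[
\sum_i\Res_{p_i}\Bigl(\xi_i\cdot\sum_{k\in J}\eta_k\,dG_k\Bigr).
\]
This is the Serre pairing with $\sum_k\eta_k\,dG_k\in H^0(Z,2K_Z+\sum p_i)$. It vanishes for all tangent vectors if and only if that section is zero.
\end{proof}

\section{Dimensions}

\subsection{Surfaces}\label{sec:surfaces}
A datum with two special indices can have non-zero relations and still be proper.

\begin{Prop}\label{prop:surface}
Suppose that $J=\{1,2\}$, that $G_1$ and $G_2$ are non-constant, and that $G=(G_1,G_2)$ maps $Z$ birationally onto its image. Then the datum is proper.
\end{Prop}

\begin{proof}
Let $D_k'\leq D_k$ be the polar divisor of $G_k$, and let $d_k'$ be its degree. Let $S'\subset S$ be the locus where $\pi_k$ is bounded by $D'_k$ for $k=1,2$. It is cut out in $S$ by $\sum_k(\deg D_k-d'_k)$ equations. So it suffices to prove
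\begin{equation}\label{eq:bound}
\dim_{z_0}S'\leq h-3+n+d_1'+d_2' .
\end{equation}

Adding the constant terms, we view $\widehat S=S'\times\CC^2$ as a space of pointed curves with two functions. Near $z_0$ the pole orders are constant. Thus $\widehat S$ carries a family of morphisms $G\colon Z_b\to\PP^1\times\PP^1$. They remain birational onto their images, since having a fiber that is a single reduced point is an open condition.

Let $P'$ be the reduced divisor of those $p_i$ that are poles of $G_1$ or $G_2$, and put $n'=\deg P'$. Take a general point of a component of $\widehat S$, with its reduced structure. To a tangent vector $v$ at this point attach the form
\[
\sigma_v=(\partial_vG_1)\,dG_2-(\partial_vG_2)\,dG_1 .
\]
It does not depend on the lift of $v$ to the total space of the family. Using the lift that fixes $y_i$ near $p_i$, we see that
\[
\sigma_v\in H^0(K_{Z_b}+D_1'+D_2'+P').
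\]
This space has dimension $h-1+d_1'+d_2'+n'$.

Near our general point, the kernel of $v\mapsto\sigma_v$ is a subbundle of the tangent bundle. Consider an integral curve of a vector field in this subbundle. On the total space of the family over it we have $dG_1\wedge dG_2=0$, so the image of $G$ is a fixed curve. Since $G$ is birational, the curve $Z_b$, the map $G$ and the points of $P'$ stay constant up to isomorphism. Only the other $n-n'$ marked points can move.

These integral curves sweep out a submanifold whose dimension is the rank of the kernel. That rank is therefore at most $n-n'$. We conclude that
\[
\dim S'+2\leq(n-n')+(h-1+d_1'+d_2'+n'),
\]
which is \eqref{eq:bound}.
\end{proof}

\subsection{Genus three}

\begin{Lemma}\label{le:three}
If $h=3$, then every non-degenerate datum that is not exceptional is proper.
\end{Lemma}

\begin{proof}
The divisors $D_k$ are nested, and a special divisor has $h^0\leq3$. Hence $|J|\leq2$. By Lemma~\ref{le:relations} we may assume $J=\{1,2\}$ with $D_1\leq D_2$. Then $h^0(D_2)=3$, so $D_2$ is the divisor of a holomorphic differential $\eta$.

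In a non-zero relation both entries are non-zero, so we may take $\eta_2=\eta$. If $h^1(D_1)=1$, then $\eta_1=c\eta$ for a constant $c$. This gives $c\,dG_1+dG_2=0$, contrary to non-degeneracy.

Otherwise $h^0(D_1)\geq2$ and $h^1(D_1)\geq2$. By Clifford's theorem $\deg D_1=2$, and $G_1$ is the hyperelliptic map. Then $D'=D_2-D_1$ is a fiber of $G_1$. The datum is not exceptional, so $D'$ is the fiber over some $c\in\CC$. Thus
\[
G_2=\frac{\beta}{G_1-c}+\alpha G_1+\gamma\qquad\text{with }\beta\neq0 .
\]
Now $\eta_1=-\eta\,dG_2/dG_1$ has poles along $D'$, a contradiction. So there is no non-zero relation, and Lemma~\ref{le:relations} applies.
\end{proof}

Consider now an exceptional datum. The function $G_1$ has polar divisor $D_1$, and $G_2=\beta G_1^2+\alpha G_1+\gamma$ with $\beta\neq0$. Let $\eta$ be a differential with divisor $D_2=2D_1$. The space of relations is spanned by
\[
\eta_1=-(2\beta G_1+\alpha)\,\eta,\qquad\eta_2=\eta .
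\]
Let $\lambda>0$ be the minimum of the numbers $(d_{ki}+1)\tau_i-w_k$, for $k\in\{1,2\}$ and all $i$. The \emph{defect} is
\begin{equation}\label{eq:defect}
\Theta=\sum_{\substack{k\in\{1,2\},\ i,\ j\\ j\tau_i-w_k=\lambda}}a_{kij}\,\Res_{p_i}\bigl(y_i^{-j}\eta_k\bigr).
\end{equation}
Its vanishing does not depend on the choice of $\eta$.

Every residue in this sum is non-zero. Indeed, each term has $j=d_{ki}+1$. The form $\eta_2$ vanishes to order exactly $d_{2i}$ at every $p_i$. The form $\eta_1$ vanishes to order exactly $d_{1i}$ at the points of $D_1$. Finally, a pair $(1,i)$ with $p_i\notin D_1$ does not occur, because $\tau_i-w_1>\tau_i-w_2>0$.

\begin{Prop}\label{prop:exceptional}
If $f$ has an exceptional datum with $\Theta=0$, then $f$ is smoothable at $Z$. Conversely, if the datum produced by Proposition~\ref{prop:necessary} is exceptional, then $\Theta=0$.
\end{Prop}

\begin{proof}
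We have $e=\dim B$. By Lemma~\ref{le:relations} the map $d\Psi$ has rank five at $z_0$. Choose linear coordinates on its target so that $\Psi=(\Psi',\Psi'')$, where $\Psi'$ is a submersion to $\CC^5$ and $\Psi''$ is the pairing with $(\eta_1,\eta_2)$. Then $\{\Psi'=0\}$ is a manifold of dimension $e+1$ containing $S$.

The locus $\{\Psi_1=0\}\subset B\times P_1$ has dimension at least $e-1$. Over each of its points, $G_1$ and $G_1^2$ give a two-dimensional space of solutions of $\Psi_2=0$, and $z_0$ is among these solutions. Thus $\dim_{z_0}S\geq e+1$, and $\Psi''$ vanishes on $\{\Psi'=0\}$ near $z_0$. It follows that
\[
\Psi''=\nu\cdot\Psi'
\]
for a holomorphic row vector $\nu$. Since $d\Psi''$ vanishes at $z_0$, we have $\nu(z_0)=0$.

The second term in \eqref{eq:residue} is divisible by $t^\lambda$. Write it as $t^\lambda(E',E'')$ in the same coordinates, so that $E''=\Theta$ at $(z_0,0)$. For $t\neq0$ the residue equations are equivalent to
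\begin{equation}\label{eq:split}
\Psi'+t^\lambda E'=0,\qquad E''-\nu\cdot E'=0 .
\end{equation}

Suppose that $\Theta=0$. Add a new variable $\sigma$ to one of the coefficients $a_{kij}$ occurring in \eqref{eq:defect}. Then $(z,\sigma,t)=(z_0,0,0)$ solves \eqref{eq:split}. At this point the first five equations have independent differentials in $z$ and zero derivative in $\sigma$. The last equation has non-zero derivative in $\sigma$. The implicit function theorem gives a solution $(z(t),\sigma(t))$, and Lemma~\ref{le:arc} applies.

Conversely, take the local smoothing of Proposition~\ref{prop:necessary}. Its family $\cZ$ is pulled back along an arc $b(t)$ in $B$. We may assume that the $y_i$ are pulled back too. Indeed, they differ from the pulled back coordinates by units equal to $1$ at $t=0$, and we can divide the $x_i$ by these units.

Let $\pi_k(t)$ be the part of the negative Laurent series of $t^{-w_k}F_k$ that is bounded by $D_k$. This defines an arc $z(t)$ through $z_0$. By the residue theorem it satisfies \eqref{eq:residue}, with the $a_{kij}$ in $\Phi_k$ replaced by the coefficients $a_{kij}(t)$ of $F_k$. This replacement does not change $E''$ at $t=0$. Letting $t\to0$ in the last equation of \eqref{eq:split} gives $\Theta=0$.
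\end{proof}

\section{The smoothability criteria}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $f$ is smoothable at $Z$, and take $G$ as in Lemma~\ref{le:leading}. The residue theorem, applied to $G\omega$ for $\omega\in H^0(K_Z-M)$, gives
\begin{equation}\label{eq:dependence}
\sum_ic_i\,v_i\otimes\delta_i=0 .
\end{equation}
If some $c_i\neq0$, we are done. Otherwise $h^0(M)\geq2$. By general position $M$ is then non-special, and all the tensors \eqref{eq:tensors} vanish.

Conversely, suppose that \eqref{eq:dependence} holds and that $I=\{i:c_i\neq0\}$ is non-empty. Rescaling the $y_i$, we may assume $c_i=1$ for $i\in I$. Put $D=M+\sum_{i\in I}p_i$. By Serre duality there is $G\in T_qX\otimes H^0(\cO(D))$ whose coefficient of $y_i^{-\mu_i}$ is $v_i$ for every $i\in I$. As $G$ is not constant, $D$ is non-special.

Let $G_k$ be the components of $G$. Put $w_k=1$ for all $k$, and
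\[
\tau_i=\frac{1}{\mu_i}\quad(i\in I),\qquad\tau_i=\frac{1}{\mu_i-1/2}\quad(i\notin I).
\]
This is a polar datum with $D_k=D$ for all $k$. It has no special index, so Proposition~\ref{prop:lift} applies.
\end{proof}

To obtain the numerical statement after Theorem~\ref{thm:general}, put $m=h-\deg M$. If $m\leq 0$, then $M$ is non-special and all $\delta_i$ vanish. If $m>0$, then $H^0(K_Z-M)$ has dimension $m$, and any set of at most $m$ of the $\delta_i$ is independent. So the tensors are dependent if $n>Nm$. If $n\leq Nm$, they are independent when the $v_i$ are basis vectors, each used at most $m$ times. Hence they are independent for general $v_i$.

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
The case $h=0$ is contained in Theorem~\ref{thm:general}, so let $h\geq1$. Here $M=0$. A non-constant $G$ as in Lemma~\ref{le:leading} has a pole, so \eqref{eq:dependence} is a non-trivial dependence.

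Conversely, start from a non-trivial dependence and construct $I$, $D=\sum_{i\in I}p_i$ and $G$ as in the previous proof. We again obtain a polar datum with $D_k=D$ for all $k$. Evaluate \eqref{eq:dependence} on a differential that does not vanish at some point of $D$. This shows that the $v_i$ with $i\in I$ are dependent. By hypothesis $|I|>N$, and these vectors span $T_qX$. They are the residues of $G$, so $1,G_1,\dots,G_N$ are linearly independent. By Proposition~\ref{prop:lift} it suffices to show that the datum is proper, and we may assume that $D$ is special.

Let $N=2$. The map $(1:G_1:G_2)\colon Z\to\PP^2$ pulls the line at infinity back to the reduced divisor $D$. It sends the points of $D$ to the distinct points $[v_i]$. It is therefore birational onto its image, and Proposition~\ref{prop:surface} applies.

Now let $Z$ satisfy the Petri condition, and let $(\eta_k)$ be a relation. Put $\eta_0=-\sum_k\eta_kG_k$, a holomorphic differential. The $G_k$ have at most simple poles and the $\eta_k$ vanish on $D$. So, in the coordinate $y_i$, the value of $\eta_0$ at $p_i\in D$ is the coefficient of $y_i^{-1}$ in $\sum_k\eta_k\,dG_k=0$. Thus $\eta_0\in H^0(K_Z-D)$, and
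\[
1\otimes\eta_0+\sum_kG_k\otimes\eta_k
\]
lies in the kernel of the Petri map of $\cO(D)$. Hence all $\eta_k$ vanish, and the datum is proper by Lemma~\ref{le:relations}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Necessity is Proposition~\ref{prop:necessary}. By Proposition~\ref{prop:lift} it remains to show that in each of the three cases every non-degenerate datum is proper.

In case (i) there is no special index. In case (ii), if $h\leq2$, then $|J|\leq1$ and Lemma~\ref{le:relations} applies. If $h=3$ and $Z$ is not hyperelliptic, there is no exceptional datum and Lemma~\ref{le:three} applies.

In case (iii) we may assume $J=\{1,2\}$ with $D_1\leq D_2$, so that $h\geq3$. By Proposition~\ref{prop:surface} it is enough to show that $(G_1,G_2)$ is birational onto its image. Otherwise it factors through a map $\varphi\colon Z\to Y$ of degree between $2$ and $2h-2$ onto a smooth curve. Covers of curves of positive genus depend on at most $2h-2$ parameters, so $Y=\PP^1$ for general $Z$.

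Since $1,G_1,G_2$ are independent, $D_2$ contains the pullback of a divisor of degree two on $Y$. Put $A=\varphi^*\cO(1)$. As $D_2$ is special, $H^0(K_Z-2A)\neq0$. By the base point free pencil trick, the Petri map of $A$ is then not injective. This contradicts \cite{Gie}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Necessity follows from Propositions~\ref{prop:necessary} and~\ref{prop:exceptional}. Sufficiency follows from Lemma~\ref{le:three} and Propositions~\ref{prop:lift} and~\ref{prop:exceptional}.
\end{proof}

\subsection{Examples}
In both examples $X$ is a surface and there is a single node $p$. We normalize $\tau_1=1$ and write $x,y$ for $x_1,y_1$. The obstruction of \cite{RS2} vanishes for all the maps below, since their first derivatives at $p$ are zero.

\begin{Ex}
Let $h\geq2$ and let $p$ be a Weierstrass point with gaps $1,\dots,h-1,h+1$.

The map $f=(x^h,x^{h+2})$ is smoothable at $Z$. Take $w_1=h$ and $G_1=y^{-h}+\cdots$, together with $w_2=h+1$ and $G_2=0$. Only the first index is special, so this datum is proper.

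The map $f=(x^h,x^{h+1})$ has the same leading term but is not smoothable at $Z$. In any coordinates both $f_k$ have order at most $h+1$, so $w_k\leq h+1$. Since $h^0((h+1)p)=2$, the functions $G_1,G_2$ cannot be independent modulo constants, as Proposition~\ref{prop:necessary} would require.
\end{Ex}

\begin{Ex}
Let $Z$ be hyperelliptic of genus three and let $p$ be a Weierstrass point. Let $g$ be a function with a double pole at $p$ and no other pole.

Consider $f=(x^3,x^4)$. The choice $w=(5/2,4)$ with $G_1=g$ and $G_2$ a suitable multiple of $g^2$ is a non-degenerate datum. Nevertheless $f$ is not smoothable at $Z$. In any coordinates each $f_k$ has order $3$ or $4$, and at least one has order $3$. So in any non-degenerate datum both indices are special, and $1,G_1,G_2$ is a basis of $H^0(\cO(4p))$. After renumbering, $w_2=4$, the function $f_1$ has order $3$, and $G_1$ has a double pole. Now \eqref{eq:match} forces $2<w_1<3$. The datum is exceptional with $\lambda=3-w_1<1$, and its defect consists of one non-zero term.

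For $f=(x^3,x^5)$ take $w=(5/2,9/2)$, $G_1=g$ and $G_2=\beta g^2$. Then
\[
\Theta=\Res_p(y^{-5}\eta)-2\beta\Res_p(y^{-3}g\,\eta).
\]
This vanishes for a suitable $\beta\neq0$, so $f$ is smoothable at $Z$.
\end{Ex}

\subsection{Finite determinacy}
Let $h\geq1$. In the situations settled by Theorems~\ref{thm:polar} and~\ref{thm:three}, smoothability at $Z$ depends only on the $(2h-1)$-jets of $f$ at the nodes. To see this, put $w^*=(2h-1)\min_i\tau_i$. Every index with $w_k\geq w^*$ is non-special. If $w_k>w^*$, we may replace $(w_k,G_k)$ by $(w^*,0)$ without affecting non-degeneracy or the defect. After this replacement, \eqref{eq:match} and \eqref{eq:defect} involve only coefficients $a_{kij}$ with $j\leq2h-1$.

\end{document}
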